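\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{Id}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The structure of Garling sequence spaces]
{A short proof of the structure theorem for Garling sequence spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albiac, Ansorena and Wallis proved that the Garling sequence space
$g(\ww,p)$ has a boundedly complete basis, is reflexive exactly when $p>1$,
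is complementably homogeneous, and is saturated with almost isometric, almost
$1$-complemented copies of $\ell_p$. We give a short proof of all six parts of
their theorem, for the full range of weights and exponents. It rests on one
lemma: if a normalized sequence of vectors tends to zero uniformly, then a
single one of the weighted $\ell_p$-sums defining the norm almost norms
infinitely many of them.
\end{abstract}

\maketitle

\section{Introduction, background, and notation}\label{Intro}

\noindent Fix $1\le p<\infty$, and let $\WW$ be the class of weights
$\ww=(w_n)_{n=1}^\infty$ such that
\[
1=w_1\ge w_2\ge\cdots>0,\qquad \lim_n w_n=0,\qquad \sum_{n=1}^\infty w_n=\infty.
\]
For $\ww\in\WW$, an injective map $\phi\colon\NN\to\NN$, and a real or complex
sequence $f=(f(n))_{n=1}^\infty$, write
\[
Q_\phi f=\bigl(w_n^{1/p}f(\phi(n))\bigr)_{n=1}^\infty .
\]
With $\OO$ standing for the strictly increasing maps of $\NN$ into itself and
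$\Pi$ for the permutations of $\NN$, set
\[
\|f\|_g=\sup_{\phi\in\OO}\|Q_\phi f\|_p,\qquad
\|f\|_d=\sup_{\sigma\in\Pi}\|Q_\sigma f\|_p .
\]
The \textbf{Garling sequence space} $g(\ww,p)$ and the \textbf{Lorentz sequence
space} $d(\ww,p)$ are the Banach spaces of all sequences for which the first,
respectively the second, of these quantities is finite.

Garling \cite{Ga} used the case $p=1$, $w_n=n^{-1/2}$ to show that a
subsymmetric basis need not be symmetric. The general spaces were studied in
\cite{Wa} and then by Albiac, Ansorena and Wallis \cite{AAW}, whose main
structural result is Theorem~\ref{main} below. It carries over to $g(\ww,p)$
much of what Altshuler, Casazza and Lin \cite{ACL,CL} had proved for $d(\ww,p)$.
Further properties of Garling spaces were obtained in \cite{AALW,AADK1,AADK2}.
As far as we know, the full theorem has had no proof other than the original one.

That proof first analyses block basic sequences with small coefficients, using
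minimal vectors, left-shifted blocks, and an estimate for differences of shifted
weights. It reaches the basis property through a dichotomy for block sequences
and James's criterion for containing $c_0$. To handle arbitrary subspaces it
separates the cases $p>1$ and $p=1$, and invokes Mazur's theorem, Rosenthal's
$\ell_1$ theorem and James's distortion theorem.

The proof in Section~\ref{Geometry} needs none of this. Its core is
Lemma~\ref{key}, which concerns arbitrary uniformly null sequences of vectors,
rather than blocks. Applied to the tails of a vector, the lemma gives the basis
property at once. Applied to unit vectors, it gives complemented copies of
$\ell_p$. We find suitable unit vectors in every subspace by working in $c_0$,
in the same way for all $p$. The only result from the theory of bases that we
quote in this proof is James's characterization of reflexivity, in part~(iii).
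Section~\ref{Bases}, on which the proof does not depend, recovers the known
facts that $g(\ww,p)$ has a unique subsymmetric basis and no symmetric one.

Several ingredients are borrowed. Discarding the first terms of a vector with
small coordinates is a classical device for Lorentz spaces (see \cite{ACL} and
\cite[Proposition~4.e.3]{LT}), and Lemma~\ref{key} is a stripped-down
counterpart of the recursion in \cite[Theorem~3.4]{AAW}. Lemmas~\ref{hump}
and~\ref{neumann} are the usual gliding hump and small perturbation arguments
of Bessaga and Pe{\l}czy\'nski. The summation in part~(v) is the familiar way to
see that the inclusion of $\ell_p$ into $c_0$ is strictly singular. The operator
$T$ in part~(ii) and the constant blocks in part~(vi) come from \cite{AAW}. Our
contribution is the form of Lemma~\ref{key} and the shorter route it opens.

Here is the remaining notation. We abbreviate $g=g(\ww,p)$ and $d=d(\ww,p)$, and
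put $W_m=w_1+\dots+w_m$, so that
\[
W_m\to\infty\quad\text{and}\quad W_m/m\to0 .
\]
The unit vectors are $(\ee_n)_{n=1}^\infty$, the indicator of $A\subseteq\NN$ is
$\one_A$, and square brackets around a sequence denote its closed linear span.
A sequence of vectors $(f_n)_{n=1}^\infty$ is \textbf{uniformly null} if
$\|f_n\|_\infty\to0$. Operators are linear and bounded. If $R\colon X\to g$ has
a left inverse $L$, then $RL$ is a projection onto $R(X)$. Hence $R(X)$ is
$C$-isomorphic to $X$ and $C$-complemented in $g$, where $C=\|R\|\,\|L\|$.
For undefined terms see \cite{AK}.

\section{Preliminaries}\label{Prel}

\noindent Every finite increasing list of indices extends to a member of $\OO$.
Deleting from the list an index at which $f$ vanishes only moves the later terms
to larger weights. Therefore
\begin{equation}\label{lists}
\|f\|_g^p=\sup\Bigl\{\sum_{j=1}^s w_j|f(i_j)|^p\colon
i_1<\dots<i_s \text{ in }\supp f\Bigr\}.
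\end{equation}

\begin{lemma}\label{basic}
Let $1\le p<\infty$ and $\ww\in\WW$.
\begin{itemize}
\item[(a)] The norm $\|f\|_g$ increases with $|f|$ and equals
$\sup_m\|f\one_{[1,m]}\|_g$. Also, $\|f\|_\infty\le\|f\|_g\le\|f\|_d$.
\item[(b)] For $\phi\in\OO$, the map $f\mapsto f\circ\phi$ is a contraction of
$g$, and the map $U_\phi$ that moves the $k$th coordinate to position $\phi(k)$
and fills the gaps with zeros is an isometry.
\item[(c)] If $|A|=m$, then $\|\one_A\|_g=\|\one_A\|_d=W_m^{1/p}$. So
$\|f\|_g\ge tW_m^{1/p}$ whenever $|f|\ge t$ at $m$ points, and $g\subseteq c_0$.
\item[(d)] In both $g$ and $d$, disjointly supported vectors satisfy
$\|\sum_{k=1}^m h_k\|^p\le\sum_{k=1}^m\|h_k\|^p$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (a) and (b) are read off \eqref{lists}, since a finite list also extends
to a permutation. Part (c) holds because $\ww$ is nonincreasing and
$W_m\to\infty$. For (d), take suprema in
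$\|Q_\phi\sum_k h_k\|_p^p=\sum_k\|Q_\phi h_k\|_p^p$.
\end{proof}

In the next two lemmas, $X$ is a Banach space of sequences that has
$(\ee_n)_{n=1}^\infty$ as a basis and satisfies $\|\cdot\|_\infty\le\|\cdot\|_X$.
This covers $c_0$ and $\ell_p$, and it will cover $g$ once
Theorem~\ref{main}~(i) is proved.

\begin{lemma}\label{hump}
Let $(f_n)_{n=1}^\infty$ in $X$ tend to zero coordinatewise, and let $\delta>0$.
There are a subsequence $(f_{n_k})_{k=1}^\infty$ and finite intervals
$E_1<E_2<\cdots$ such that the vectors $h_k=f_{n_k}\one_{E_k}$ satisfy
$\sum_k\|f_{n_k}-h_k\|_X\le\delta$.
\end{lemma}

\begin{proof}
Start with $m_0=n_0=0$. Choose $n_k>n_{k-1}$, and then $m_k>m_{k-1}$, so that
$f_{n_k}\one_{[1,m_{k-1}]}$ and $f_{n_k}\one_{(m_k,\infty)}$ have norm at most
$2^{-k-1}\delta$. Put $E_k=(m_{k-1},m_k]$.
\end{proof}

\begin{lemma}\label{neumann}
Let $R\colon X\to g$ and $T\colon g\to X$ be operators, and let $0<\delta<c$.
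Suppose that $\|T\|\le1/c$ and that there are vectors $h_k\in g$ with
$Th_k=\ee_k$ and $\sum_k\|R\ee_k-h_k\|_g\le\delta$. Then $R$ has a left inverse
of norm at most $1/(c-\delta)$.
\end{lemma}

\begin{proof}
Since $TRf-f=\sum_k f(k)\,T(R\ee_k-h_k)$, we have $\|TR-\id\|\le\delta/c<1$.
By the Neumann series, $(TR)^{-1}T$ is the required left inverse.
\end{proof}

\section{The geometry of Garling sequence spaces}\label{Geometry}

\noindent This section is devoted to the following theorem.

\begin{theorem}[{\cite[Theorem~3.1]{AAW}}]\label{main}
Let $1\le p<\infty$ and $\ww\in\WW$.
\begin{itemize}
\item[(i)] $(\ee_n)_{n=1}^\infty$ is a boundedly complete basis of the whole
space $g(\ww,p)$.
\item[(ii)] If a basic sequence $(\yy_n)_{n=1}^\infty$ in $g(\ww,p)$ is
equivalent to this basis, then $[\yy_{n_k}]_{k=1}^\infty$ is complemented in
$g(\ww,p)$ for some subsequence.
\item[(iii)] $g(\ww,p)$ is reflexive if and only if $p>1$.
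\item[(iv)] $g(\ww,p)$ does not embed isomorphically into $\ell_p$.
\item[(v)] Given $\epsilon>0$, each closed infinite-dimensional subspace $Y$ of
$g(\ww,p)$ contains a subspace which is both $(1+\epsilon)$-isomorphic to
$\ell_p$ and $(1+\epsilon)$-complemented in $g(\ww,p)$.
\item[(vi)] If $I_{d,g}\colon d(\ww,p)\to g(\ww,p)$ is the inclusion, there are
operators $R_0$ and $L$ with $L\,I_{d,g}\,R_0=\id_{\ell_p}$.
\end{itemize}
\end{theorem}

Different vectors are in general normed by different maps $\phi$. Along a
uniformly null sequence, however, one map is enough.

\begin{lemma}\label{key}
Let $(f_n)_{n=1}^\infty$ be uniformly null in $g$, and let
$0<c<\inf_n\|f_n\|_g$. Then there is $\phi\in\OO$ such that
$\|Q_\phi f_n\|_p>c$ for infinitely many $n$.
\end{lemma}

\begin{proof}
We list the values of $\phi$ in finite batches. Suppose that
$\phi(1)<\dots<\phi(r)$ have been chosen, and put $m=\phi(r)\ge r$ (at the
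start, $m=r=0$). Take $n$, larger than those used before, with
$\|f_n\|_g^p>c^p+m\|f_n\|_\infty^p$. By \eqref{lists} there are
$i_1<\dots<i_s$ such that
\[
\sum_{j=1}^s w_j|f_n(i_j)|^p>c^p+m\|f_n\|_\infty^p .
\]
The first $m$ terms contribute at most $m\|f_n\|_\infty^p$. So $s>m$, and the
remaining terms add up to more than $c^p$. Since $i_{m+1}>m=\phi(r)$, we may
append $i_{m+1},\dots,i_s$ to the list of values of $\phi$. The index $i_j$ then
occupies position $j-m+r\le j$, where the weight is at least $w_j$. Thus
$\|Q_\phi f_n\|_p>c$ however the list is continued. Repeating this step
indefinitely defines $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}~(i)]
Let $f\in g$. The tails $f_n=f\one_{(n,\infty)}$ are uniformly null because
$f\in c_0$. For each $\phi\in\OO$ we have $\|Q_\phi f_n\|_p\to0$, since the
vectors $Q_\phi f_n$ are tails of $Q_\phi f\in\ell_p$. By Lemma~\ref{key}, the
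nonincreasing sequence $(\|f_n\|_g)_{n=1}^\infty$ has infimum zero. Hence
$f=\sum_n f(n)\ee_n$, and the expansion is unique because the coordinates are
continuous. Finally, if $\sum_n a_n\ee_n$ has bounded partial sums, then
$(a_n)_{n=1}^\infty\in g$ by Lemma~\ref{basic}~(a), so the series converges.
\end{proof}

The second use of Lemma~\ref{key} produces complemented copies of $\ell_p$.

\begin{proposition}\label{lp}
Let $(\yy_n)_{n=1}^\infty$ be normalized and uniformly null in $g$, and let
$\epsilon>0$. There are a subsequence $(\yy_{n_k})_{k=1}^\infty$ and operators
$R\colon\ell_p\to g$ and $L\colon g\to\ell_p$ such that $R\ee_k=\yy_{n_k}$,
$LR=\id_{\ell_p}$, and $\|R\|\,\|L\|\le1+\epsilon$.
\end{proposition}

\begin{proof}
Pick $0<\delta<1/3$ with $(1+\delta)/(1-3\delta)\le1+\epsilon$. By
Lemma~\ref{key} we may assume that $\|Q\yy_n\|_p>1-\delta$ for all $n$, where
$Q=Q_\phi$ for some $\phi\in\OO$. Lemma~\ref{hump} gives a subsequence and
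disjointly supported vectors $h_k$ with $\|h_k\|_g\le1$ and
$\sum_k\|\yy_{n_k}-h_k\|_g\le\delta$. By Lemma~\ref{basic}~(d), the rule
$R\ee_k=\yy_{n_k}$ defines an operator $R\colon\ell_p\to g$ with
$\|R\|\le1+\delta$.

The vectors $Qh_k\in\ell_p$ have disjoint supports and norm at least
$1-2\delta$. Let $u_k^*\in\ell_p^*$ be a norm-one functional that depends only
on the coordinates in $\supp(Qh_k)$ and satisfies $u_k^*(Qh_k)=\|Qh_k\|_p$. Put
\[
Tf=\left(\frac{u_k^*(Qf)}{\|Qh_k\|_p}\right)_{k=1}^\infty,\qquad f\in g.
\]
By disjointness, $Th_k=\ee_k$ and $(1-2\delta)\|Tf\|_p\le\|Qf\|_p\le\|f\|_g$.
Lemma~\ref{neumann} now provides a left inverse $L$ of $R$ with
$\|L\|\le1/(1-3\delta)$.
\end{proof}

One more observation serves for both (ii) and (iv).

\begin{lemma}\label{null}
The basis $(\ee_n)_{n=1}^\infty$ is weakly null in $g$, and $\|S\ee_n\|_p\to0$
for every operator $S\colon g\to\ell_p$.
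\end{lemma}

\begin{proof}
If $x^*\in g^*$ and $|A|=m$, a choice of signs gives
$\sum_{n\in A}|x^*(\ee_n)|\le\|x^*\|W_m^{1/p}=o(m)$. Hence $x^*(\ee_n)\to0$.
In particular, $S\ee_n\to0$ coordinatewise. Suppose that
$\|S\ee_n\|_p\ge2c>0$ for infinitely many $n$. Applying Lemma~\ref{hump} to these
vectors with $\delta=c$, we obtain disjointly supported $h_k\in\ell_p$ of norm
at least $c$ such that
\[
c\,m^{1/p}\le\Bigl\|\sum_{k=1}^m h_k\Bigr\|_p
\le c+\Bigl\|\sum_{k=1}^m S\ee_{n_k}\Bigr\|_p\le c+\|S\|W_m^{1/p},
\qquad m\in\NN.
\]
This contradicts $W_m/m\to0$.
\end{proof}

\begin{proof}[Proof of the remaining parts of Theorem~\ref{main}]\

(ii) Let $J\colon g\to g$ be the isomorphic embedding with $J\ee_n=\yy_n$.
By Lemma~\ref{null}, $\yy_n\to0$ coordinatewise, and
$\|Q_\phi\yy_n\|_p=\|Q_\phi J\ee_n\|_p\to0$ for every $\phi\in\OO$. Since
$\inf_n\|\yy_n\|_g>0$, Lemma~\ref{key} shows that $(\yy_n)_{n=1}^\infty$ is not
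uniformly null. So there is $c>0$ with $\|\yy_n\|_\infty>c$ for infinitely many
$n$. Apply Lemma~\ref{hump} to these vectors with $\delta=c/2$, obtaining
$h_k=\yy_{n_k}\one_{E_k}$. A coordinate $i_k$ with $|\yy_{n_k}(i_k)|>c$ must lie
in $E_k$, so $i_1<i_2<\cdots$. By Lemma~\ref{basic}~(a) and (b),
\[
Tf=\left(\frac{f(i_k)}{h_k(i_k)}\right)_{k=1}^\infty
\]
defines an operator on $g$ with $\|T\|\le1/c$, and $Th_k=\ee_k$. Put
$R=JU_\psi$, where $\psi(k)=n_k$, so that $R\ee_k=\yy_{n_k}$. By
Lemma~\ref{neumann}, $R$ has a left inverse. Its range
$[\yy_{n_k}]_{k=1}^\infty$ is therefore complemented.

(iii) A space with a basis is reflexive if and only if the basis is boundedly
complete and shrinking (James; see \cite[Theorem~1.b.5]{LT}). If our basis is
not shrinking, there are $x^*\in g^*$, $c>0$, and disjointly supported unit
vectors $h_k$ with $x^*(h_k)>c$. Lemma~\ref{basic}~(d) then gives
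$cm\le\|x^*\|m^{1/p}$ for all $m$, which forces $p=1$. So $g$ is reflexive when
$p>1$. When $p=1$ it is not, because it contains $\ell_1$ by (v) below.

(iv) By Lemma~\ref{null}, no operator from $g$ to $\ell_p$ is bounded below.

(v) By Proposition~\ref{lp}, it suffices to find a normalized uniformly null
sequence in $Y$. Since $Y$ is infinite-dimensional, for each $n$ there is
$f_n\in Y$ that vanishes on $[1,n]$ and has $\|f_n\|_\infty=1$. Apply
Lemma~\ref{hump} \emph{in the space $c_0$}, with $\delta=1/2$. The resulting
vectors $h_k$ are disjointly supported, and $\max_i|h_k(i)|=1$. The sum
$s_m=\sum_{k=1}^m f_{n_k}\in Y$ is uniformly within $1/2$ of $\sum_{k=1}^m h_k$.
Hence $\|s_m\|_\infty\le3/2$, while $|s_m|\ge1/2$ at $m$ points. By
Lemma~\ref{basic}~(c), $\|s_m\|_g\ge W_m^{1/p}/2\to\infty$. Thus
$(s_m/\|s_m\|_g)_{m=1}^\infty$ is uniformly null.

(vi) Take disjoint sets $A_n$ with $|A_n|=n$. The vectors
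$\yy_n=W_n^{-1/p}\one_{A_n}$ are uniformly null and have norm one in both $g$
and $d$. Let $R$ and $L$ be given by Proposition~\ref{lp}. By
Lemma~\ref{basic}~(d), the rule $R_0\ee_k=\yy_{n_k}$ defines a contraction
$R_0\colon\ell_p\to d$, and $L\,I_{d,g}\,R_0=LR=\id_{\ell_p}$.
\end{proof}

Each subsequence of $(\ee_n)_{n=1}^\infty$ spans a copy of $g$, by
Lemma~\ref{basic}~(b). So parts (ii) and (v) have the following consequence.

\begin{corollary}[\cite{AAW}]
Every isomorphic copy of $g(\ww,p)$ inside $g(\ww,p)$ contains a further copy
that is complemented in the whole space; that is, $g(\ww,p)$ is complementably
homogeneous. It is also uniformly complementably $\ell_p$-saturated, and hence
uniformly subprojective.
\end{corollary}

\section{Subsymmetric and symmetric bases in $g(\ww,p)$}\label{Bases}

\noindent A basic sequence is \textbf{subsymmetric} if it is unconditional and
equivalent to each of its subsequences, and \textbf{symmetric} if it is
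equivalent to each of its permutations. By Lemma~\ref{basic}, the basis
$(\ee_n)_{n=1}^\infty$ of $g$ is subsymmetric. For completeness we show how the
two results mentioned in the introduction follow from Section~\ref{Geometry}.
We use these standard facts (see \cite{AK,LT}).
\begin{itemize}
\item A symmetric basis is subsymmetric, and it is equivalent to its
permutations with a uniform constant.
\item A subsymmetric basic sequence is semi-normalized, and is either weakly
null or equivalent to the unit vector basis of $\ell_1$. In $\ell_p$, every such
sequence is equivalent to the unit vector basis.
\item (Selection principle.) In a space with a basis, a semi-normalized weakly
null sequence has a subsequence equivalent to a block basic sequence, from which
it differs by a norm-null sequence.
\end{itemize}
The first proof follows the outline of the one in \cite{AAW}.

\begin{theorem}[{\cite[Theorem~4.1]{AAW}}]\label{unique}
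Any two subsymmetric bases of a closed subspace $Y$ of $g(\ww,p)$ are equivalent.
\end{theorem}

\begin{proof}
Call the bases $(\xx_n)$ and $(\yy_n)$. We may assume that $Y$ is not isomorphic
to $\ell_p$. By Theorem~\ref{main}~(iii) it is then not isomorphic to $\ell_1$
either, so both bases are weakly null. The selection principle and subsymmetry
give an isomorphic embedding $J\colon Y\to g$ such that the vectors $J\xx_k$ are
disjointly supported. In particular, $\|Jy\|_\infty\le C\sup_k|\xx_k^*(y)|$ for
some $C$ and all $y\in Y$, where $(\xx_k^*)$ are the coordinate functionals.

The sequence $(J\yy_n)$ is not uniformly null. Otherwise Proposition~\ref{lp},
applied to its normalization, and subsymmetry would make $Y$ isomorphic to
$\ell_p$. Hence $\limsup_n\sup_k|\xx_k^*(\yy_n)|>0$. By the selection principle
in $Y$, a subsequence of $(\yy_n)$ is equivalent to a block basic sequence of
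$(\xx_k)$ whose largest coefficients stay away from zero. By unconditionality,
these blocks dominate a subsequence of $(\xx_k)$. So $(\yy_n)$ dominates
$(\xx_n)$, and the roles of the two bases can be exchanged.
\end{proof}

The last result was proved for bi-regular weights in \cite{AAW} and for all
weights in \cite{AALW}. We derive it from the reversed concatenation of constant
blocks introduced in \cite[Lemma~2.4 and Proposition~2.5]{AADK1}.

\begin{theorem}[\cite{AALW}]
For $1\le p<\infty$ and $\ww\in\WW$, the space $g(\ww,p)$ has no symmetric basis.
\end{theorem}

\begin{proof}
By Theorem~\ref{unique}, it suffices to show that $(\ee_n)_{n=1}^\infty$ is not
symmetric. Regard tuples as finitely supported sequences, and let $v_n$ be the
$n$-tuple with all entries equal to $W_n^{-1/p}$. Given a tuple $h$ with
$\|h\|_g^p<2$, choose $N$ with $w_N\|h\|_p^p\le1/2$, and evaluate the norm of the
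concatenation $(v_n,h)$ by \eqref{lists}. A list that takes at least $N$ entries
from $v_n$ contributes at most $3/2$. Any other list contributes at most
$N/W_n+\|h\|_g^p$. Thus $\|(v_n,h)\|_g^p<2$ for large $n$.

By induction there are $n_1,n_2,\dots$ with $\|(v_{n_k},\dots,v_{n_1})\|_g^p<2$
for all $k$. If the basis were symmetric, the tuples $(v_{n_1},\dots,v_{n_k})$
would be bounded as well, so $(v_{n_1},v_{n_2},\dots)$ would belong to $g$. Every
tail of this sequence has norm at least one, contrary to Theorem~\ref{main}~(i).
\end{proof}

\end{document}
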